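\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Small eigenvalues and genus]{Sharp bounds for the small eigenvalues of
hyperbolic 3-manifolds of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed hyperbolic 3-manifold which has Heegaard genus at most
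$g\geq 2$ or is a mapping torus with fiber of genus $g$. We show that
$\lambda_k(M)\in[C^{-1}v^{-2},Cv^{-\alpha}\log v]$ whenever
$v=\vol(M)/k\geq 2$, where $\alpha=2^{2g-2}/(2^{2g-2}-1)$ and $C$ depends only
on $g$. In each of the two classes, every value in this interval occurs up to a
bounded factor. In particular, the logarithm in the bound of Baik, Gekhtman and
Hamenst\"adt for mapping tori cannot be removed, and the Buser--Lackenby bound
for Heegaard splittings improves by a power of the volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues $0=\lambda_0(M)<\lambda_1(M)\leq\lambda_2(M)\leq\cdots$ of the
Laplacian on a closed connected Riemannian manifold $M$ are given by
\[\lambda_k(M)=\inf_F\ \max_{0\neq f\in F}\
\frac{\int_M|\nabla f|^2}{\int_M f^2},\]
where $F$ runs through the spaces of Lipschitz functions of dimension $k+1$.
We are concerned with hyperbolic 3-manifolds. All 3-manifolds are assumed to be
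connected and orientable.

Pinching a separating geodesic on a hyperbolic surface sends $\lambda_1$ to zero
and leaves the area unchanged. In dimension three, by contrast, Schoen \cite{S82}
proved that $\lambda_1(M)\geq b_1/\vol(M)^2$ for a universal $b_1>0$; see also
\cite{DR86}. In the other direction, the inequalities of Buser \cite{Bu82} and
Lackenby \cite{L06} for the Cheeger constant combine to give
\begin{equation}\label{BL}
\lambda_1(M)\leq \frac{b_2(g)}{\vol(M)}
\end{equation}
if $M$ has Heegaard genus at most $g$. For bounded genus, Schoen's bound has the
correct order if the injectivity radius is bounded from below \cite{W13}, and
also for random mapping tori \cite{BGH20} and random Heegaard splittings
\cite{HV22}.

For $g\geq 2$ put
\[h=2g-2,\qquad \alpha=\frac{2^h}{2^h-1}.\]
Baik, Gekhtman and Hamenst\"adt \cite[Theorem 1]{BGH20} showed that a hyperbolic
mapping torus of genus $g$, that is, with fiber a closed surface of genus $g$,
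satisfies
\begin{equation}\label{BGH}
\lambda_1(M)\leq \frac{b_3(g)\log\vol(M)}{\vol(M)^{\alpha}}.
\end{equation}
They also found such mapping tori of arbitrarily large volume with
$\lambda_1(M)\geq b_3(g)^{-1}\vol(M)^{-\alpha}$, and they report that Lenzhen and
Souto obtained a version of these results independently. Whether the logarithm
is needed was left open. The proof of \eqref{BGH} uses the model manifold of
Minsky and of Brock, Canary and Minsky \cite{M10,BCM12}, which does not apply to
arbitrary Heegaard splittings. For these, \eqref{BL} has to our knowledge
remained the best general bound.

We determine the possible size of $\lambda_k$ in both classes, for all $k$ up to
half the volume.

\begin{thm}\label{thm1}
For each $g\geq 2$ there is $C_1=C_1(g)>0$ such that the following holds. Let $M$
be a closed hyperbolic 3-manifold which has Heegaard genus at most $g$ or is a
mapping torus of genus $g$. If $k\geq 1$ and $v=\vol(M)/k\geq 2$, then
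\[\frac{C_1^{-1}}{v^2}\leq\lambda_k(M)\leq \frac{C_1\log v}{v^{\alpha}}.\]
The same holds if $M$ only receives a map of nonzero degree from a closed
3-manifold of one of these two types.
\end{thm}

The upper bound for $k=1$ and mapping tori is \eqref{BGH}, of which we obtain an
independent proof. The lower bound needs no topological hypothesis and is
essentially known \cite{S82,H19}. We include it because the two bounds together
are the only constraints.

\begin{thm}\label{thm2}
For each $g\geq 2$ there is $C_2=C_2(g)>0$ such that the following holds. Let
$k\geq 1$, $v\geq 2$ and $\lambda\in[v^{-2},v^{-\alpha}\log v]$. Then there is a
hyperbolic mapping torus $M$ of genus $g$ with
\[C_2^{-1}kv\leq\vol(M)\leq C_2kv,\qquad
C_2^{-1}\lambda\leq\lambda_k(M)\leq C_2\lambda.\]
There is also a closed hyperbolic 3-manifold of Heegaard genus at most $g$ which
satisfies these inequalities.
\end{thm}

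In particular, in each of the two classes,
\[0<\limsup_{\vol(M)\to\infty}\
\frac{\lambda_1(M)\,\vol(M)^{\alpha}}{\log\vol(M)}<\infty.\]
So \eqref{BGH} is sharp, logarithm included, and it is also the sharp replacement
for \eqref{BL}. We make no attempt to optimize the dependence of the constants
on $g$.

The proof of Theorem \ref{thm1} uses no model manifold. We show that the thick
part of $M$ is swept out by cuts each of which, apart from a fixed bounded set,
lies in $h$ balls of bounded radius. For this we straighten a sweepout, as do
Bachman, Cooper and White \cite{BCW04}, and then pass to harmonic maps, which were
applied to Heegaard surfaces by Hass, Thompson and Thurston \cite{HTT09}. The
exponent $\alpha$ comes from an induction on the number of balls, with a
dichotomy like the one in the sunflower lemma \cite{ER60}. The logarithm appears
when test functions are extended over Margulis tubes. This step is a variant of
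a theorem of Hamenst\"adt \cite{H19}.

The examples in Theorem \ref{thm2} are Dehn fillings of manifolds made from
Agol's octahedral blocks \cite{A03}. Their nested pattern, in which lengths are
squared from one level to the next, is taken from the optimal arrays of circles
of \cite{BGH20}. The additional point is that every level, including the
outermost one, can be made to run alongside a cusp, and that a cusp divides the
electrical resistance of a chain of $\ell$ blocks by $\log\ell$.

Section \ref{thick} constructs the sweepouts of the thick part, and Section
\ref{graphs} bounds the eigenvalues of graphs which admit such sweepouts. Theorem
\ref{thm1} is deduced in Section \ref{small}. Section \ref{examples} contains the
proof of Theorem \ref{thm2}.

\section{Sweeping out the thick part}\label{thick}

In this section we replace the thick part of $M$ by a graph, and we translate
the bound on the genus into a property of this graph. Throughout, $S$ is a closed
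oriented surface of genus $g$. We write $A\preceq B$ if $A\leq CB$ for a constant
$C$ depending at most on $g$, and $A\asymp B$ if $A\preceq B\preceq A$.

Fix a Margulis constant $\epsilon$ so small that, in any closed hyperbolic
3-manifold $M$, the set $\{\inj<\epsilon\}$ is a union of metric tubes with
disjoint closures about closed geodesics of length less than $2\epsilon$. In
Fermi coordinates the metric of a tube is
\begin{equation}\label{fermi}
d\rho^2+\cosh^2\!\rho\;dt^2+\sinh^2\!\rho\;d\theta^2.
\end{equation}
Let $M_0$ be the complement of those tubes which have radius at least $3$. It is
connected and lies within distance $3$ of $\{\inj\geq\epsilon\}$. Hence there is a
universal $r\in(0,1/100)$ with $\inj\geq 100r$ on $M_0$. Let $M_1$ be the closed
$r/2$-neighborhood of $M_0$. Its complement is a union of tubes of radius at
least $2$, and \eqref{fermi} shows that $\vol(M_1)\asymp\vol(M)$.

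Choose a maximal $r$-separated set $X\subset M_0$. Let $G$ be the graph with
vertex set $X$ in which two points are adjacent if their distance is at most
$10r$. The balls $B(x,r/2)$, $x\in X$, are embedded and disjoint, and the balls
$B(x,3r/2)$ cover $M_1$. Therefore $G$ is connected,
\begin{equation}\label{count}
|X|\asymp\vol(M),
\end{equation}
and the number of points of $X$ in a ball is bounded in terms of its radius.

For sets $A,P$ of vertices of a graph, let $\partial A$ be the set of edges with
exactly one endpoint in $A$. Let $\partial_PA$ be the set of those edges of
$\partial A$ which have both endpoints in $P$.

\begin{definition}\label{sweep}
A \emph{$K$-graph} is a finite simple graph with a symmetric and reflexive
relation on its vertices, called \emph{nearness}, such that adjacent vertices are
near and each vertex is near at most $K$ vertices. A \emph{cluster} is a set of
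pairwise near vertices. A \emph{sweepout of width $j$} of a set $P$ of vertices
is a finite sequence $A_0,A_1,\dots$ of sets of vertices such that:
\begin{enumerate}
\item the first set is disjoint from $P$ and the last one contains $P$;
\item $|A_i\triangle A_{i+1}|\leq K$ for all $i$;
\item for each $i$ there are at most $j$ clusters such that every edge of
$\partial_PA_i$ has both endpoints in one of them.
\end{enumerate}
\end{definition}

The sets $A_i$ need not be nested. Note that $|\partial_PA_i|\leq jK^2$, and that
a sweepout of $P$ is a sweepout of each subset of $P$.

\begin{proposition}\label{width}
There is $K=K(g)$ such that for every $M$ as in Theorem \ref{thm1}, the graph $G$
has the structure of a $K$-graph for which some $P\subset X$ with $|X-P|\leq K$
admits a sweepout of width $h$.
\end{proposition}

The proof uses the language of currents. Once $M$ is oriented, an integer valued
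function $u\in L^1(M)$ defines a 3-current, and $u$ is almost everywhere constant
on each connected open set which misses the support of $\partial u$. A Lipschitz
map from a compact oriented 3-manifold to $M$ defines such a function, its local
degree, whose $L^1$-norm is at most the integral of the absolute Jacobian. For a
Lipschitz map $f$ from a Riemannian surface we write $E(f)=\int|df|^2$.

\begin{lemma}\label{homotopy}
Let $\Sigma$ be a compact Riemannian surface and let
$H:\Sigma\times[0,1]\to M$ be a Lipschitz homotopy from $f_0$ to $f_1$ whose
tracks are geodesics of constant speed. Then
$\int|\operatorname{Jac}H|\leq\frac12(E(f_0)+E(f_1))$.
\end{lemma}

\begin{proof}
Fix a point of differentiability and parametrize its track by arc length on
$[0,\ell]$. An orthonormal basis of the tangent plane determines two Jacobi
fields along the track. Let $J_1,J_2$ be their normal components. In a parallel
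frame,
\[J_i(s)=\frac{\sinh(\ell-s)}{\sinh\ell}J_i(0)+\frac{\sinh s}{\sinh\ell}J_i(\ell).\]
Thus $|J_i(s)|\leq e^{-s}|J_i(0)|+e^{s-\ell}|J_i(\ell)|$ and
$\int_0^\ell|J_i|^2\leq|J_i(0)|^2+|J_i(\ell)|^2$. The integral of the absolute
Jacobian along the track is at most
$\int_0^\ell|J_1||J_2|\leq\frac12(|df_0|^2+|df_1|^2)$.
\end{proof}

The next lemma is where the number $h$ enters.

\begin{lemma}\label{normal}
For each $a>0$ there is $R=R(g,a)$ such that the following holds. If $f:S\to M$
is a Lipschitz map of area at most $a$, then there is an integer valued function
$w$ with $\|w\|_{L^1}\leq R$ such that $f_*[S]+\partial w$ is supported in the
union of $\{\inj\leq r\}$ and $h$ balls of radius $R$.
\end{lemma}

\begin{proof}
Add a small multiple of a smooth metric on $S$ to the pullback of the metric of
$M$. For the resulting measurable metric we have $|df|^2\leq 2$, and the area is
at most $a+\frac14$. By mollification, dominated convergence and the conformal
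invariance of energy, there is a hyperbolic metric on $S$ for which
$E(f)\leq E_0=2a+1$. We use this metric from now on.

As $M$ is closed and negatively curved, the homotopy class of $f$ contains a
smooth harmonic map $f'$ of least energy \cite{ES64,Ha67}. Straighten the tracks
of a homotopy from $f$ to $f'$. By Lemma \ref{homotopy}, we get
$f'_*[S]=f_*[S]+\partial w_0$ with $\|w_0\|_{L^1}\leq E_0$.

Let $\iota(x)$ be the injectivity radius of $S$ at $x$. We claim that
\begin{equation}\label{gradient}
|df'|^2(x)\preceq E_0/\min\{1,\iota(x)\}.
\end{equation}
The Bochner formula gives $\Delta|df'|^2\geq-2|df'|^2$. Fix $s>0$ such that $2s$
is less than the Margulis constant of $\HH^2$. By the mean value inequality,
$|df'|^2(x)$ is at most a constant times the energy of the lift of $f'$ on a disk
$B(\tilde x,s)\subset\HH^2$. If $y$ and $\gamma y$ lie in this disk, for a deck
transformation $\gamma$, then $\gamma$ moves $\tilde x$ by at most $2s$. All such
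$\gamma$ lie in a cyclic group $\langle\gamma_0\rangle$, and
\[\sinh\tfrac12d(\tilde x,\gamma_0^n\tilde x)\geq
|n|\sinh\tfrac12d(\tilde x,\gamma_0\tilde x)\geq|n|\,\iota(x).\]
So the disk covers each point of $S$ at most a constant times
$1/\min\{1,\iota(x)\}$ times. This proves \eqref{gradient}.

For small $\delta>0$, the set $\{\iota<\delta\}$ is a union of annuli with
disjoint closures. They are foliated by circles on which $\iota$ is constant and
whose length is at most $3\iota$ (see \cite[Chapter 4]{Bu92}). By
\eqref{gradient} we can choose $\delta=\delta(g,a)$ so that $f'$ maps each of
these circles to a loop of length at most $r$. The components of
$\{\iota\geq\delta\}$ have negative Euler characteristic, so there are at most
$h$ of them. Each is connected and is covered by a bounded number of disks of
radius $\delta/2$ centered in it. By \eqref{gradient}, its image under $f'$ has
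diameter bounded in terms of $g$ and $a$.

Let $U$ be the closure of one of the annuli. If its circles map to essential
loops, then $f'(U)\subset\{\inj\leq r\}$. Otherwise $f'|U$ lifts to $\HH^3$.
Identify $U$ conformally with a flat cylinder $I\times\R/\Z$. By Fubini's theorem
there is $\theta_0$ such that the map $f''(t,\theta)=f'(t,\theta_0)$ has energy
at most $E(f'|U)$. Clearly $f''_*[U]=0$. The geodesic homotopy between the lifts
of $f'|U$ and $f''$ therefore gives a function $w_U$ with
$\|w_U\|_{L^1}\leq E(f'|U)$ such that $f'_*[U]+\partial w_U$ is supported on
geodesic cones over the two boundary loops. These cones lie within distance $r$
of $f'(\{\iota\geq\delta\})$. The sum $w$ of $w_0$ and the functions $w_U$ is as
required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{width}]
Let $F:M'\to M$ be a map of nonzero degree, where $M'$ has a Heegaard splitting
of genus $g$ or is a mapping torus of genus $g$.

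\smallskip\noindent
\emph{Step 1: a fundamental cycle of $M'$.}
Fix a smooth triangulation of $S$ with ordered vertices, and let $\zeta$ be its
fundamental cycle. Fix diffeomorphisms $\phi_1,\dots,\phi_m$ representing a
symmetric generating set of the mapping class group, and singular 3-chains $b_j$
in $S$ with $\partial b_j=(\phi_j)_*\zeta-\zeta$. We may assume that the gluing
map, or the monodromy, of $M'$ is a product $\phi=\phi_{j_1}\cdots\phi_{j_p}$.
Put $\psi_i=\phi_{j_1}\cdots\phi_{j_i}$ and $\psi_0=\mathrm{id}$. The chain
\[b=\sum_{i=1}^p(\psi_{i-1})_*b_{j_i}\]
has boundary $\phi_*\zeta-\zeta$, and its $i$-th partial sum has boundary
$(\psi_i)_*\zeta-\zeta$.

In the Heegaard case, fix a chain $b_H$ with boundary $\zeta$ representing the
relative fundamental class of a handlebody bounded by $S$. Let $b_H'$ be its copy
in the second handlebody, so that $\partial b'_H=\phi_*\zeta$. Then $b_H+b-b_H'$
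is a fundamental cycle of $M'$. In the fibered case, let $b_I$ be the image in
$M'$ of the standard subdivision of $\zeta\times[0,1]$, so that
$\partial b_I=\phi_*\zeta-\zeta$. Then $b-b_I$ is a fundamental cycle.

In both cases we have written a fundamental cycle as $\beta_1+\dots+\beta_n$,
where each $\beta_i$ has a bounded number of simplices, counted with
multiplicity, and
\[\partial(\beta_1+\dots+\beta_i)=\zeta_i-\zeta_*\qquad(0<i<n).\]
Here $\zeta_i$ is the image of $\zeta$ under a map $S\to M'$, and $\zeta_*$ is $0$
in the Heegaard case and $\zeta$ in the fibered case. Orient $M$ so that $F$ has
degree $d\geq 1$.

\smallskip\noindent
\emph{Step 2: straightening.}
Map these chains to $M$ by $F$ and replace every simplex by the geodesic simplex
homotopic to it relative to the vertices. This operation is a chain map, and it
is chain homotopic to the identity. Geodesic triangles have area at most $\pi$,
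and geodesic tetrahedra have bounded volume. So the partial sums
$\beta_1+\dots+\beta_i$ become integer valued functions $u_i'$ with $u_0'=0$,
$u_n'=d$ and $\|u'_{i+1}-u'_i\|_{L^1}\preceq 1$. Each $\zeta_i$ becomes a current
$(f_i)_*[S]$, for a Lipschitz map $f_i$ of area $\preceq 1$. The same holds for
$\zeta_*$ in the fibered case.

Let $w_i$ and $w_*$ be the functions given by Lemma \ref{normal} for these maps,
with $w_*=0$ in the Heegaard case. Put $u_0=0$, $u_n=d$, and $u_i=u_i'+w_i-w_*$
for $0<i<n$. Then
\begin{equation}\label{steps}
\|u_{i+1}-u_i\|_{L^1}\preceq 1.
\end{equation}
Moreover, for some $R=R(g)$, the current $\partial u_i$ is supported in the union
of $\{\inj\leq r\}$, of $h$ \emph{moving} balls of radius $R$ which depend on
$i$, and of at most $h$ \emph{fixed} balls of radius $R$ which do not.

\smallskip\noindent
\emph{Step 3: passage to $G$.}
Call two points of $X$ near if their distance is at most $2R+2$. Let $P$ be the
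set of points of $X$ at distance more than $R+1$ from the centers of the fixed
balls. Define
\[A_i=\{x\in X\mid u_i\geq 1\text{ almost everywhere on }B(x,r/2)\}.\]
Then $A_0=\emptyset$ and $A_n=X$.

For $x\in X$ the ball $B(x,11r)$ misses $\{\inj\leq r\}$. If it also misses the
moving and the fixed balls, then $u_i$ is constant on it, and $x$ is not an
endpoint of an edge of $\partial A_i$. Hence every edge of $\partial_PA_i$ has
both endpoints within distance $R+1$ of the center of one moving ball. This is
property (3) of Definition \ref{sweep}, with $j=h$.

Finally, for all but a bounded number of points $x\in A_i\triangle A_{i+1}$, the
functions $u_i$ and $u_{i+1}$ are equal to distinct integers on $B(x,r/2)$. So
\eqref{steps} gives $|A_i\triangle A_{i+1}|\preceq 1$. The proposition follows by
taking $K=K(g)$ large.
\end{proof}

\section{Graphs of bounded width}\label{graphs}

This section is purely combinatorial. Let $G$ be any $K$-graph, with vertex set
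$X$. For $f:X\to\R$ put
\[\|f\|^2=\sum_{x\in X}f(x)^2,\qquad
\E(f)=\sum_{\text{edges }xy}(f(x)-f(y))^2.\]
Let $\lambda_0(G)\leq\lambda_1(G)\leq\cdots$ be the eigenvalues of the quadratic
form $\E$. We first observe that a set with a sweepout is easy to subdivide.

\begin{lemma}\label{partition}
If $P$ has a sweepout of width $j$ and $s\geq 1$ is an integer, then $P$ has a
partition into sets $P_1,\dots,P_s$ with
\[|P_i|\geq|P|/s-K,\qquad \sum_i|\partial P_i|\leq|\partial P|+2sjK^2.\]
\end{lemma}

\begin{proof}
The numbers $|A_i\cap P|$ go from $0$ to $|P|$ in steps of size at most $K$. So
one of them lies in $[|P|/s-K,|P|/s]$. Let $P_1$ be the corresponding set
$A_i\cap P$. At most $jK^2$ edges join $P_1$ to $P-P_1$, and
$|P-P_1|\geq(s-1)|P|/s$. Now apply induction on $s$ to $P-P_1$.
\end{proof}

The main estimate rests on the following alternative. Either many cuts of the
sweepout are pairwise disjoint, and their average has small energy, or a small
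set meets all of them, and away from this set the width drops.

\begin{proposition}\label{dirichlet}
For all integers $j,b\geq 0$ there is $D=D(j,b,K)>0$ such that the following
holds. Let $\lambda\in(0,1]$, and let $P\subset X$ have a sweepout of width $j$.
If
\[|\partial P|\leq b\quad\text{and}\quad|P|\geq D\lambda^{-(1-2^{-j})},\]
then there is a function $f\neq 0$ which vanishes outside $P$ and satisfies
$\E(f)\leq\lambda\|f\|^2$.
\end{proposition}

\begin{proof}
We argue by induction on $j$. If $j=0$, then each component of the subgraph
spanned by $P$ is either contained in $A_i$ or disjoint from it, for every $i$.
It therefore lies in some $A_{i+1}-A_i$ and has at most $K$ vertices. If
$|P|>bK$, then some component is not incident to $\partial P$, and its indicator
function has energy zero.

Now let $j\geq 1$. Put
\[p=|P|,\qquad m=2^b+1,\qquad q=p/2m,\qquad a_i=|A_i\cap P|.\]
Taking $D$ large, we may assume that $q\geq 4K$. For $1\leq l\leq m$ there is an
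interval of indices $I_l=[s_l,t_l]$ such that
\begin{equation}\label{window}
(2l-2)q\leq a_i\leq(2l-1)q\quad(i\in I_l),\qquad a_{t_l}-a_{s_l}\geq q/2.
\end{equation}
Indeed, let $t_l+1$ be the first index with $a_i>(2l-1)q$, and let $s_l$ be
minimal such that $a_i\geq(2l-2)q$ on $[s_l,t_l]$. Then
$a_{t_l}-a_{s_l}\geq q-2K$.

Choose a maximal set $J_l\subset I_l$ such that the edge sets $\partial_PA_i$,
$i\in J_l$, are pairwise disjoint. Put
\[\kappa=16m^22^bjK^2,\qquad n=\lceil\kappa/\lambda p\rceil.\]

\smallskip\noindent
\emph{Case 1: $|J_l|\geq n$ for every $l$.}
Let $Y$ be the set of vertices of $P$ which are incident to $\partial P$. It has
at most $2^b$ subsets. So there is $J_l'\subset J_l$ with $|J_l'|\geq 2^{-b}n$
such that the set $Y_l=A_i\cap Y$ is the same for all $i\in J_l'$. As $m>2^b$,
there are $l<l'$ with $Y_l=Y_{l'}$. Define
\[f_l=\frac1{|J'_l|}\sum_{i\in J'_l}\mathbf 1_{A_i\cap P},\qquad f=f_{l'}-f_l.\]
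Then $f$ vanishes on $Y$ and outside $P$, so only edges within $P$ contribute to
$\E(f)$. Among these, $f_l$ is nonconstant on at most $jK^2|J_l'|$ edges, and by
disjointness it changes by $1/|J_l'|$ along each of them. The same applies to
$f_{l'}$. Hence $\E(f)\leq 4\cdot2^bjK^2/n$.

On the other hand, \eqref{window} gives $\sum_xf(x)\geq q$. Thus
$\|f\|^2\geq q^2/p=p/4m^2$, and $\E(f)/\|f\|^2\leq\kappa/np\leq\lambda$.

\smallskip\noindent
\emph{Case 2: $|J_l|<n$ for some $l$.}
As $J_l$ is not empty, we have $n\geq 2$ and hence $n\leq2\kappa/\lambda p$. Let
$Z$ be the set of vertices which are near an endpoint of an edge in
$\bigcup_{i\in J_l}\partial_PA_i$. Each set $\partial_PA_i$ has at most $jK$
endpoints, so $|Z|\leq jK^2n$. Let $i\in I_l$. If $\partial_PA_i$ is not empty,
then by the maximality of $J_l$ it contains an edge of the above union. In that
case one of the clusters which cover $\partial_PA_i$ is contained in $Z$.

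Let $P'=P\cap(A_{t_l}-A_{s_l})$. We have $|P'|\geq q/2$ and
$|\partial P'|\leq b+2jK^2$, and $(A_i)_{i\in I_l}$ is a sweepout of $P'$ of width
$j$. By the previous paragraph, it is a sweepout of width $j-1$ of every subset
of $P'-Z$.

Apply Lemma \ref{partition} to $P'$ with $s=2jK^2n$. At least $s/2$ of the parts
miss $Z$. One of these, say $P''$, satisfies
\[|\partial P''|\leq\frac2s\bigl(b+2jK^2+2sjK^2\bigr)\leq b+6jK^2.\]
Moreover,
\[|P''|\geq\frac q{2s}-K\geq\frac{\lambda p^2}{16\kappa mjK^2}-K
\geq\frac{D^2\lambda^{-(1-2^{-(j-1)})}}{16\kappa mjK^2}-K.\]
If $D$ is large in terms of $j,b,K$, the right hand side is at least
$D(j-1,b+6jK^2,K)\,\lambda^{-(1-2^{-(j-1)})}$. The induction hypothesis, applied
to $P''$, then gives the required function.
\end{proof}

\begin{corollary}\label{graphbound}
There is $C=C(h,K)$ such that if some $P\subset X$ with $|X-P|\leq K$ has a
sweepout of width $h$, then
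\[\lambda_k(G)\leq C\,(k/|X|)^{\alpha}\qquad\text{for }1\leq k\leq|X|/C.\]
\end{corollary}

\begin{proof}
We have $|\partial P|\leq K^2$. Apply Lemma \ref{partition} with $s=2k+2$. If
$|X|\geq10Kk$, then every part has at least $|X|/8k$ vertices. At least $k+1$
parts have at most $b=(4h+1)K^2$ boundary edges.

Let $D=D(h,b,K)$ and $\lambda=(8Dk/|X|)^\alpha$, which is at most $1$ if $C$ is
large. Since $1/\alpha=1-2^{-h}$, Proposition \ref{dirichlet} gives $k+1$ nonzero
functions with disjoint supports and Rayleigh quotients at most $\lambda$. An
edge meets at most two of the supports. Hence $\E(f)\leq2\lambda\|f\|^2$ on the
span of these functions.
\end{proof}

\section{The small eigenvalues}\label{small}

We now return to a closed hyperbolic 3-manifold $M$ and the graph $G$ of Section
\ref{thick}, and we prove Theorem \ref{thm1}. The first step is a version of
\cite[Theorem 2]{H19}, in which the logarithm of the volume of the thin part is
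replaced by the logarithm of the inverse eigenvalue. This is what makes the
result sharp for large $k$.

\begin{proposition}\label{extend}
There is a universal $C>0$ such that $\lambda_k(G)\leq\lambda\leq1/C$ implies
$\lambda_k(M)\leq C\lambda\log(1/\lambda)$.
\end{proposition}

\begin{proof}
The constants in this proof are universal. For $x\in X$ let
$\theta_x=\max\{0,2r-d(x,\cdot)\}$. Then $\sum_x\theta_x\geq r/2$ on $M_1$. Given
$\phi:X\to\R$, define a Lipschitz function on $M_1$ by
$\Phi=\sum_x\phi(x)\theta_x/\sum_x\theta_x$. On $B(x,2r)\cap M_1$, both
$|\Phi-\phi(x)|$ and the local Lipschitz constant of $\Phi$ are
$\preceq\max_y|\phi(y)-\phi(x)|$, where $y$ runs through the neighbors of $x$.

The area of $\partial M_1\cap B(x,2r)$ is bounded. Indeed, pushing this set a
distance $1$ into the tubes sweeps out a comparable volume, by \eqref{fermi}, and
this volume lies in $B(x,2r+1)$. Since $G$ has bounded degree, we obtain
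\begin{gather}
\int_{M_1}|\nabla\Phi|^2+\int_{\partial M_1}|\nabla\Phi|^2\preceq\E(\phi),
\qquad\int_{\partial M_1}\Phi^2\preceq\|\phi\|^2,\label{disc1}\\
\|\phi\|^2\preceq\int_{M_1}\Phi^2+\E(\phi).\label{disc2}
\end{gather}
On $\partial M_1$, the gradient is the tangential one.

Next we extend $\Phi$ over a component of $M-M_1$. This is a tube of some radius
$\rho_1\geq2$. Let $T_\rho$ be the flat torus at distance $\rho$ from its core,
and identify these tori by radial projection. Let $\Phi_1$ be the restriction of
$\Phi$ to $T_{\rho_1}$ and let $\mu$ be its mean. Put
\[\tau=\log(1/\lambda)\geq1,\qquad\rho_0=\max\{1,\rho_1-\tau\}.\]
Let $\chi(\rho)$ be $0$ for $\rho\leq\rho_0$, be $1$ for $\rho\geq\rho_0+1$, and
be affine in between. Define $\Phi=\mu+\chi(\rho)(\Phi_1-\mu)$ on the tube.

By \eqref{fermi}, the radial projections between the tori $T_\rho$ with
$\rho\geq1$ are uniformly quasiconformal. So the tangential derivatives
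contribute $\preceq\tau\int_{T_{\rho_1}}|\nabla\Phi_1|^2$ to the energy of $\Phi$
on the tube. The radial derivative contributes at most
\[\int_{T_{\rho_0+1}}(\Phi_1-\mu)^2.\]
If $\rho_0=\rho_1-\tau$, this is $\preceq e^{-2\tau}\int_{T_{\rho_1}}\Phi_1^2$, by
comparison of the area elements. If $\rho_0=1$, it is
$\preceq\int_{T_{\rho_1}}|\nabla\Phi_1|^2$, by the Poincar\'e inequality on the
flat torus $T_2$, whose diameter is bounded. Summing over the tubes and using
\eqref{disc1}, we find
\[\int_M|\nabla\Phi|^2\preceq\log(1/\lambda)\,\E(\phi)+\lambda^2\|\phi\|^2.\]

The map $\phi\mapsto\Phi$ is linear. Restrict it to a space of dimension $k+1$ on
which $\E(\phi)\leq\lambda\|\phi\|^2$. For small $\lambda$, \eqref{disc2} gives
$\|\phi\|^2\preceq\int_M\Phi^2$ on this space. The proposition follows.
\end{proof}

Lower bounds rely on the following standard fact; compare \cite{DR86}.

\begin{lemma}\label{solid}
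If $U\subset M$ is a solid torus and $\psi$ is a Lipschitz function on $U$ which
vanishes on $\partial U$, then $\int_U\psi^2\leq\int_U|\nabla\psi|^2$.
\end{lemma}

\begin{proof}
The solid torus lifts to $\HH^3/\Gamma$, where $\Gamma$ is cyclic and hence fixes
a point at infinity. The gradient of a Busemann function at this point descends
to a unit vector field $Y$ of divergence $2$. Therefore
$2\int\psi^2=-2\int\psi\,Y\psi\leq2\|\psi\|_{L^2}\|\nabla\psi\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $v$ exceeds a suitable constant depending on $g$, then Proposition
\ref{width}, Corollary \ref{graphbound} and \eqref{count} give
$\lambda_k(G)\preceq v^{-\alpha}$. Proposition \ref{extend} then yields
$\lambda_k(M)\preceq v^{-\alpha}\log v$. For the remaining values $v\geq2$ it is
enough to know that $\lambda_k(M)\preceq1$. This follows by using Dirichlet
eigenfunctions of the disjoint balls $B(x,r/2)$, whose number is $|X|\succeq k$.

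For the lower bound, let $f$ be smooth on $M$ and let $\phi(x)$ be its mean on
$B(x,2r)$. The Poincar\'e inequality on balls of radius $12r$ gives
\[\E(\phi)\preceq\int_M|\nabla f|^2,\qquad
\int_{M_1}f^2\preceq\|\phi\|^2+\int_M|\nabla f|^2.\]
Multiply $f$ by a cutoff function of bounded gradient which is $0$ on $M_0$ and
$1$ outside $M_1$, and apply Lemma \ref{solid}. This gives
$\int_Mf^2\preceq\int_{M_1}f^2+\int_M|\nabla f|^2$.

Take a rooted spanning tree of $G$. Remove a minimal branch with more than
$|X|/k$ vertices, and repeat as long as possible. As the degree is bounded, this
divides $X$ into at most $k$ connected sets with $\preceq v$ vertices each. If
$\phi$ vanishes at one chosen vertex of each set, then
$\|\phi\|^2\preceq v^2\E(\phi)$. So
$\int_Mf^2\preceq v^2\int_M|\nabla f|^2$ on a subspace of codimension at most
$k$, and $\lambda_k(M)\succeq v^{-2}$.
\end{proof}

\section{Manifolds with prescribed eigenvalue}\label{examples}

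This section proves Theorem \ref{thm2}. We build a cusped manifold from standard
blocks, fill its cusps, and estimate $\lambda_k$ from both sides.

We begin by recalling the construction of Agol
\cite[Section 2 and Lemma 2.3]{A03}. An \emph{elementary move} on a pants
decomposition of $S$ replaces one curve by a curve which meets it minimally, in a
one-holed torus or four-holed sphere $D$. The \emph{block} of the move is
obtained from $D\times[0,1]$ by removing $\partial D\times[0,1]$, the old curve
in $D\times\{0\}$ and the new curve in $D\times\{1\}$. It has a hyperbolic metric
made from one or two regular ideal octahedra. Its boundary consists of totally
geodesic thrice-punctured spheres, and the removed parts correspond to cusps of
rank one.

Given a sequence of moves, we \emph{stack} the blocks: each pair of pants at the
bottom of a block is glued isometrically to its copy at the top of the last
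earlier block which involves it. Suppose that the sequence is closed and moves
every curve. Stacking cyclically then gives a complete hyperbolic metric of
finite volume on the complement of a link in $S\times S^1$. The components of the
link lie in distinct fibers.

The same blocks produce handlebodies. The block of a one-holed torus is a
handlebody of genus two with a pants decomposition of its boundary removed.
Gluing on the block of a four-holed sphere along a single pair of pants adds a
1-handle. After $g-2$ such gluings we have a handlebody of genus $g$ with a pants
decomposition of its boundary removed, and with totally geodesic boundary. Any
two pants decompositions are joined by elementary moves \cite{HLS00}. So, by
stacking further blocks, we may prescribe the pants decomposition on the
boundary. We call the result a \emph{cap}.

Now we choose the moves. Let $\PP$ be the pants decomposition of $S$ with pairs
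of pants $Q_1,\dots,Q_h$ and the following curves:
\begin{itemize}
\item $\gamma_0$ joins $Q_1$ to itself, and $\gamma_h$ joins $Q_h$ to itself;
\item for $1\leq j<h$, the curve $\gamma_j$ joins $Q_j$ to $Q_{j+1}$;
\item for even $j$ with $2\leq j<h$, one more curve joins $Q_j$ to $Q_{j+1}$.
\end{itemize}
For $\gamma\in\PP$ let $e(\gamma)$ consist of a fixed elementary move on $\gamma$
followed by its inverse. Let $e$ be the concatenation of all the $e(\gamma)$, in
a fixed order. We call the stack of $e$ a \emph{slab}. It is connected and
involves every pair of pants. For $1\leq j\leq h$ put $e_j=e(\gamma_{j-1})$. Thus
$e_1$ involves only $Q_1$, and for $j\geq2$ the moves $e_j$ involve only $Q_{j-1}$
and $Q_j$.

Let $k,v,\lambda$ be as in Theorem \ref{thm2}. Put
\[n=\lceil v^{1/(2^h-1)}\rceil\geq2,\qquad \ell_j=n^{2^{h-j}},\qquad
L=\lceil1/\lambda v\rceil.\]
The assumption on $\lambda$ gives
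\begin{equation}\label{parameters}
L\asymp\frac1{\lambda v},\qquad\frac n{\log n}\preceq L\preceq v.
\end{equation}
We also have
\begin{equation}\label{products}
\ell_1\cdots\ell_h=n^{2^h-1}\asymp v,\qquad
\ell_j\cdot\ell_1\cdots\ell_j=n^{2^h}\asymp nv\quad(1\leq j\leq h).
\end{equation}
Define sequences of moves, each of which begins and ends at $\PP$, by
\[w_0=\emptyset,\qquad w_j=(w_{j-1}e_j)^{\ell_j}\quad(1\leq j\leq h),\qquad
w=(e^Lw_he^L)^{k+1}.\]
The sequence $w_j$ has $\asymp\ell_1\cdots\ell_j$ moves and involves only
$Q_1,\dots,Q_j$. We call the $k+1$ copies of $e^Lw_he^L$ the \emph{factors} of $w$.

For the fibered case let $N$ be the cyclic stack of $w$. For the Heegaard case
fix a cap with boundary $\PP$, and let $N$ be the stack of $w$ placed between this
cap and its mirror image. Then $N$ is the complement of a link in the double of a
handlebody, with components on distinct parallel copies of the Heegaard surface.
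In both cases $N$ is complete and hyperbolic, and $\vol(N)\asymp kv$.

In every block choose the cusp neighborhoods whose boundary annuli have
circumference $\epsilon_0$, for a small universal $\epsilon_0$. They match under
the gluings. Each has the form
\begin{equation}\label{cusp}
[0,a]\times(\R/\epsilon_0\Z)\times[1,\infty),\qquad
\frac{dx^2+dy^2+dz^2}{z^2},
\end{equation}
where $a$ takes finitely many values. Let $N_t=N-\{z>t\}$.

Perform $1/m$ Dehn filling on each component of the link, with respect to the
framing given by the surface which contains it. This amounts to cutting along the
surface and regluing by a power of a Dehn twist. So the filled manifold $M$ is a
mapping torus of genus $g$ in the first case, and has Heegaard genus at most $g$
in the second.

By Thurston's Dehn surgery theorem (see \cite[Chapter E]{BP92}), $M$ is hyperbolic
for large $m$. Moreover, as $m\to\infty$, its volume tends to $\vol(N)$, and for
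each fixed $t$ the inclusion $N_t\to M$ is isotopic to an embedding whose
bilipschitz constant tends to one. Put $t=2\ell_1$. Fix $m$ so large that
$\vol(M)\asymp kv$ and that this embedding is 2-bilipschitz. We regard $N_t$ as a
subset of $M$. Then $M-N_1$ is a union of solid tori.

Let $f$ be a smooth function on $M$. For a block $B$, let $\mu(B)$ be the mean of
$f$ on $B\cap N_2$, and put $\E(B)=\int_{B\cap N_t}|\nabla f|^2$. Both are taken
in the metric of $N$. For a set of blocks, $\E$ denotes the sum over its members.
There are only finitely many isometry types of blocks, so the Poincar\'e and
trace inequalities hold on $B\cap N_2$ with uniform constants. They give
\begin{equation}\label{block}
\int_{B\cap N_2}(f-\mu(B))^2\preceq\E(B).
\end{equation}
They also show that the mean of $f$ on a truncated boundary pair of pants of $B$,
or on one of its annuli $\{z=1\}$, differs from $\mu(B)$ by
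$\preceq\E(B)^{1/2}$. In particular, if $B$ and $B'$ are glued along a pair of
pants, then
\begin{equation}\label{adjacent}
(\mu(B)-\mu(B'))^2\preceq\E(B)+\E(B').
\end{equation}

Consider one of the copies of $w_j=(w_{j-1}e_j)^{\ell_j}$ from which $w$ is built.
We call the $2\ell_j$ blocks of its letters $e_j$ a \emph{row of level $j$}. Fix a
side of $\gamma_j$ which lies in $Q_j$. Every block of the row has a rank one
cusp corresponding to this side of $\gamma_j$. Since $w_{j-1}$ does not involve
$Q_j$, these $2\ell_j$ cusps are glued directly to each other, one after the
next. This also holds for $j=h$, thanks to the nonseparating curve $\gamma_h$.
The following lemma is the source of the logarithm.

\begin{lemma}\label{row}
If $B,B'$ belong to a row $\mathcal R$ of level $j$, then
\[(\mu(B)-\mu(B'))^2\preceq\frac{\ell_j}{\log\ell_j}\,\E(\mathcal R).\]
\end{lemma}

\begin{proof}
Write $\ell=2\ell_j$. The union of the $\ell$ cusps has the form \eqref{cusp},
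with $[0,a]$ replaced by an interval $I$ of length $\asymp\ell$. Each block $B$ of
the row corresponds to a subinterval $I_B$ of length $\asymp1$. Let $F(x,z)$ be
the mean of $f$ over the circle factor. As $\ell^{1/4}\leq t$, we have
\[\int_1^{\ell^{1/4}}\!\!\int_I(F_x^2+F_z^2)\,dx\,\frac{dz}z\preceq\E(\mathcal R).\]
Hence there is $z_0\in[1,\ell^{1/4}]$ with
$\int_IF_x(x,z_0)^2dx\preceq\E(\mathcal R)/\log\ell$. By the Cauchy--Schwarz
inequality,
\[(F(x,z_0)-F(x',z_0))^2\preceq\frac\ell{\log\ell}\,\E(\mathcal R)
\qquad(x,x'\in I).\]
The same inequality in the variable $z$ gives
\[\int_{I_B}(F(x,z_0)-F(x,1))^2dx\leq
z_0^2\int_{I_B}\int_1^{z_0}F_z^2\,\frac{dz}z\,dx\preceq\sqrt\ell\;\E(\mathcal R).\]
Finally, the mean of $F(\cdot,1)$ on $I_B$ differs from $\mu(B)$ by
$\preceq\E(B)^{1/2}$. The last two estimates hold for $B'$ as well, and
$\sqrt\ell\preceq\ell/\log\ell$. The lemma follows.
\end{proof}

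\begin{proposition}\label{below}
We have $\lambda_k(M)\succeq1/Lv$.
\end{proposition}

\begin{proof}
Divide the blocks of $N$ into $k$ groups. The first two factors of $w$ form one
group, and every other factor forms a group by itself. In the Heegaard case, add
each cap to the adjacent group. A group $\mathcal G$ has $\preceq v$ blocks. Call
a block \emph{principal} if it does not lie in a row of level less than $h$.

The principal blocks of $\mathcal G$ are those in its slabs, in its caps, and in
its one or two rows of level $h$. The first block of such a row is glued along
$Q_h$ to the preceding slab, and the last block is glued to the following slab.
So two principal blocks $B,B'$ of $\mathcal G$ are joined by a chain of distinct
blocks with $\preceq L$ steps of the kind in \eqref{adjacent} and at most two
steps of the kind in Lemma \ref{row}. As $\ell_h=n$, the Cauchy--Schwarz
inequality and \eqref{parameters} give
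\begin{equation}\label{principal}
(\mu(B)-\mu(B'))^2\preceq\Bigl(L+\frac n{\log n}\Bigr)\E(\mathcal G)
\preceq L\,\E(\mathcal G).
\end{equation}

Now let $\mathcal R$ be a row of level $j<h$. Its copy of $w_j$ is followed by a
letter $e_{j+1}$. Call the first block $B_{\mathcal R}$ of this letter the
\emph{parent} of the blocks of $\mathcal R$. It lies in a row of level $j+1$, and
it is glued along $Q_j$ to the last block of $\mathcal R$. Distinct rows have
distinct parents. By Lemma \ref{row} and \eqref{adjacent}, each
$B\in\mathcal R$ satisfies
\[(\mu(B)-\mu(B_{\mathcal R}))^2\preceq
\frac{\ell_j}{\log n}\bigl(\E(\mathcal R)+\E(B_{\mathcal R})\bigr).\]

Starting from any block $B$ of $\mathcal G$ and passing to parents, we reach a
principal block $\hat B$ of $\mathcal G$ in fewer than $h$ steps. A given row of
level $j$ is visited in this process only by the blocks of its own copy of $w_j$,
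and their number is $\preceq\ell_1\cdots\ell_j$. Using \eqref{products} and
\eqref{parameters}, we obtain
\begin{equation}\label{others}
\sum_{B\in\mathcal G}(\mu(B)-\mu(\hat B))^2\preceq
\sum_{j<h}\frac{\ell_j\cdot\ell_1\cdots\ell_j}{\log n}\,\E(\mathcal G)
\preceq Lv\,\E(\mathcal G).
\end{equation}

Choose one principal block in each group, and impose the $k$ linear conditions
that $\mu$ vanishes on the chosen blocks. Then \eqref{block}, \eqref{principal}
and \eqref{others} give $\int_{N_2}f^2\preceq Lv\int_M|\nabla f|^2$. Multiply $f$
by a cutoff function of bounded gradient which is $0$ on $N_1$ and $1$ outside
$N_2$, and apply Lemma \ref{solid}. We conclude that
\[\int_Mf^2\preceq\int_{N_2}f^2+\int_M|\nabla f|^2\preceq Lv\int_M|\nabla f|^2\]
on a subspace of codimension at most $k$. This proves the proposition.
\end{proof}

\begin{proposition}\label{above}
We have $\lambda_k(M)\preceq1/Lv$.
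\end{proposition}

\begin{proof}
The sequence $e$ moves every curve of $\PP$. Hence no cusp of a slab meets both
its bottom and its top. We can therefore fix a Lipschitz function $\theta$ on the
slab which is $0$ on the bottom, is $1$ on the top, and is constant on each
component of $\{z\geq1\}$.

Given a factor $e^Lw_he^L$, define a function on $N$ as follows. On the $i$-th
slab before $w_h$, counted from the beginning of the factor, it is
$(i-1+\theta)/L$. On the blocks of $w_h$ it is $1$. On the $i$-th slab after
$w_h$ it is $1-(i-1+\theta)/L$. Outside the factor it is $0$.

This function is Lipschitz, and it is constant on each cusp of $N$. So its
restriction to $N_1$ extends to $M$ by constants on the solid tori. The extension
has energy $\preceq1/L$, and the integral of its square is $\succeq v$. The $k+1$
factors give $k+1$ such functions, no two of which are nonzero at the same point.
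\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In both cases $\vol(M)\asymp kv$. By Propositions \ref{below} and \ref{above} and
by \eqref{parameters}, we have $\lambda_k(M)\asymp1/Lv\asymp\lambda$.
\end{proof}

\end{document}
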